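\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\de{\partial}
\def\eps{\varepsilon}
\def\FL{{\rm FL}}
\def\Sp{{\rm Sp}}
\def\MHM{{\rm MHM}}
\def\gr{{\rm gr}}
\def\pr{{\rm pr}}
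\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[Vanishing cycles of Fourier transforms]{Vanishing Cycles of Fourier Transforms for Mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks identified the bi-filtered $\cD$-modules underlying the microlocalization of a mixed Hodge module along $f_1,\dots,f_r$ and the vanishing cycles of its pull-back along $g=\sum y_if_i$. We show that his isomorphism is defined over $\Q$, and we extend it from pull-backs to all mixed Hodge modules. For the Fourier-Laplace transform of a monodromic module, the formula acquires a twist by Euler's Beta function, and we determine exactly when the twist can be dropped. For an arbitrary module, we give a formula with no twist in terms of the Radon transform.

As an application, we prove Fourier inversion with rational coefficients.
\end{abstract}

\maketitle

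\section{Introduction}
In \cite{Dirks}, microlocalization of mixed Hodge modules is compared with a vanishing cycles functor. We begin by recalling this comparison.

Let $X$ be a smooth complex variety. Set $E=X\times\A^r_z$, $E^\vee=X\times\A^r_y$ and $\cE=E\times_XE^\vee$, with projections $p\colon\cE\to E$, $q\colon\cE\to E^\vee$, $\pi\colon E^\vee\to X$ and pairing $\pair{y,z}=\sum y_iz_i$. For a smooth map $a$ of relative dimension $d$, write $a^\dagger=a^![-d]$. For a mixed Hodge module $M$ on $E$, put
\[ \Phi(M)=q_*\phi_{\pair{y,z}}p^\dagger M. \]
These vanishing cycles are supported on $\{z=0\}$, so $\Phi$ is an exact functor. Its restriction to monodromic modules is the Fourier-Laplace transform $\FL$ of Chen and Dirks \cite{CD}. The microlocalization of $M$ is $\mu(M)=\FL\,\Sp(M)$, where $\Sp$ is the Verdier specialization along the zero section.

Given $f=(f_1,\dots,f_r)\in\cO_X(X)^r$, let $g=\pair{y,f}$ and let $i_f\colon X\to E$ be the graph embedding. For a mixed Hodge module $M_0$ on $X$, Dirks \cite[Thm.~1.1]{Dirks}, building on \cite{CDMO}, gives an explicit isomorphism
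\begin{equation}\label{eq-Dirks}
\phi_g\pi^\dagger M_0\cong\mu(i_{f*}M_0)
\end{equation}
of the underlying bi-filtered $\cD$-modules. The left side is $\Phi(i_{f*}M_0)$, and the same construction gives a bi-filtered isomorphism $\delta_M\colon\Phi(M)\to\mu(M)$ for every $M$ on $E$; see \eqref{eq-delta}. For perverse sheaves, isomorphisms of this form are due to Kinjo \cite{Kinjo} and Schefers \cite{Schefers}; see also \cite{KKPS}. Whether Dirks' map respects the rational structures is left open in \cite[Rem.~1.2]{Dirks}. Our first result settles this.

\begin{thm}\label{thm-rational}
{\rm(1)} For every mixed Hodge module $M$ on $E$, the map $\delta_M$ is an isomorphism of $\Q$-mixed Hodge modules. In particular, so is \eqref{eq-Dirks}.

{\rm(2)} Suppose that morphisms of complex perverse sheaves $\delta'_M\colon\Phi(M)\to\mu(M)$ are given for all $X$ and $M$. Assume that they are natural for morphisms of complex perverse sheaves and commute with direct images by closed embeddings of $X$. Then $\delta'_M=\lambda_{\Sp(M)}\circ\delta_M$ for a natural endomorphism $\lambda$ of the complexification of $\FL$.
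\end{thm}

\begin{rmk}
By (2), any isomorphism with these properties agrees with that of Dirks, up to the way the Fourier transforms are identified. We have not checked the properties for the maps of \cite{Kinjo,Schefers}, and we do not address the motivic question of \cite[Rem.~1.2]{Dirks}.
\end{rmk}

Formula \eqref{eq-Dirks} describes $\phi_g$ only on modules pulled back from $X$, which are the Fourier-Laplace transforms of modules supported on the zero section of $E$. Our main goal is to remove this restriction. Let $\tau_f(x,z)=(x,z+f(x))$, and for $S$ on $E$ put $\mu_f(S)=\mu(\tau_{f*}S)$. This is the microlocalization of $S$ along the section $z=-f$. The natural guess is that $\phi_g\FL(S)\cong\mu_f(S)$ for all monodromic $S$. This is false, but it can be corrected exactly.

The module $\FL(S)$ is made of vanishing cycles, so it has a monodromy $T$. Hence, for any function $h$ on $E^\vee$, the module $A=\phi_h\FL(S)$ has two commuting monodromies: $T_1$, coming from $\phi_h$, and $T_2=\phi_h(T)$. For any mixed Hodge module $A$ with two commuting monodromies, write
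\[ T_1=e^{-2\pi i\nu_1},\qquad T_2=e^{-2\pi i\nu_2},\qquad T_1T_2=e^{-2\pi i\nu_3}, \]
where the $\nu_j$ are endomorphisms of the underlying $\cD$-module $\cA$ with eigenvalues in $(0,1]$. Put
\[ B=\Gamma(\nu_1)\Gamma(\nu_2)\Gamma(\nu_3)^{-1}. \]
For $\alpha=(\alpha_1,\alpha_2)$, let $\cA_\alpha$ be the corresponding generalized eigenspace of $(\nu_1,\nu_2)$. The \emph{Beta twist} $A^\beta$ has the same $\cD$-module and rational structure as $A$, with filtrations
\begin{equation}\label{eq-twist}
F_p\cA^\beta=\bigoplus_\alpha B\big(F_{p+e(\alpha)}\cA_\alpha\big),\qquad W_k\cA^\beta=\bigoplus_\alpha W_{k-w(\alpha)}\cA_\alpha,
\end{equation}
where
\[ e(\alpha)=\begin{cases}1&\text{if }\alpha_1+\alpha_2\le1,\\0&\text{otherwise,}\end{cases}\qquad
w(\alpha)=\begin{cases}0&\text{if }\alpha_1=1\text{ or }\alpha_2=1,\\2&\text{if }\alpha_1+\alpha_2=1,\\1&\text{otherwise.}\end{cases} \]
It is a mixed Hodge module by Proposition \ref{prop-twist}. The main theorem is as follows.

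\begin{thm}\label{thm-main}
Let $S$ be a monodromic mixed Hodge module on $E$. For every $f\in\cO_X(X)^r$, there is a natural isomorphism of $\Q$-mixed Hodge modules
\[ \big(\phi_g\FL(S)\big)^\beta\cong\mu_f(S). \]
Moreover, for an arbitrary regular function $h$ on $E^\vee$, there is a natural isomorphism
\[ \big(\phi_h\FL(S)\big)^\beta\cong q_*\phi_{h+\pair{y,z}}p^\dagger S. \]
\end{thm}

If $S$ is supported on the zero section, then $T_2=1$, the twist does nothing, and we recover \eqref{eq-Dirks}. The next result gives the exact range of the untwisted formula.

\begin{thm}\label{thm-sharp}
For a monodromic mixed Hodge module $S$ on $E$, the following are equivalent.
\begin{enumerate}
\item The monodromy of $\FL(S)$ is the identity away from the zero section of $E^\vee$.
\item For every smooth $X'$, every $M'\in\MHM(X')$ and every $f\in\cO(X\times X')^r$, the mixed Hodge modules $\phi_g\FL(S\boxtimes M')$ and $\mu_f(S\boxtimes M')$ are isomorphic.
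\end{enumerate}
\end{thm}

\begin{rmk}
Suppose that the monodromy of $\FL(S)$ is unipotent. By Theorem \ref{thm-main}, the two modules in (2) are then isomorphic as $\Q$-perverse sheaves, and also as bi-filtered $\cD$-modules (use $B$). When (1) fails, the odd zeta values prevent them from being isomorphic as mixed Hodge modules in general. So Theorem \ref{thm-rational} is not a formal consequence of \cite{Dirks} together with \cite{Kinjo,Schefers}.
\end{rmk}

A module $K$ on $E^\vee$ which is not monodromic is not of the form $\FL(S)$. In this case we use its affine Radon transform
\[ R(K)=\cH^0b_!q^\dagger K\in\MHM(E\times\A^1_\xi),\qquad b(x,z,y)=(x,z,\pair{y,z}). \]
We also allow $g$ to have a constant term.

\begin{thm}\label{thm-Radon}
Let $K$ be any mixed Hodge module on $E^\vee$, and let $g=f_0+\pair{y,f}$ with $f_0,\dots,f_r\in\cO_X(X)$. Define $\tau\colon E\times\A^1_\xi\to X\times\A^{r+1}$ by $\tau(x,z,\xi)=(x,f-z,f_0+\xi)$, and embed $E^\vee$ in the dual bundle by $\iota(x,y)=(x,y,1)$. There is a natural isomorphism of $\Q$-mixed Hodge modules
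\[ \phi_g(K)(r)\cong\iota^!\mu\big(\tau_*R(K)\big)[1]. \]
\end{thm}

\begin{rmk}
For perverse sheaves, Theorems \ref{thm-main} and \ref{thm-Radon} express the known principle that the Fourier and Radon transforms quantize contact transformations \cite{Brylinski,KS,Gao}. Our concern is the Hodge structure. The Beta twist is the one that occurs in the Thom-Sebastiani theorem of M.~Saito \cite{SaitoTS}, which we use. Its Gamma factors appear in \cite{BH} for isolated singularities, and in \cite{Markarian} for unipotent convolution.
\end{rmk}

\noindent{\bf Outline of Paper.} Section \ref{sect-background} collects the results that we quote. In Section \ref{sect-twist}, we identify the Beta twist with additive convolution.

Section \ref{sect-microlocal} contains the proof of Theorem \ref{thm-rational}. We show that a natural endomorphism of $\Sp$ which commutes with closed embeddings is determined by its values on monodromic modules. This forces $\delta$ to be invariant under ${\rm Aut}(\C)$.

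Theorems \ref{thm-main} and \ref{thm-Radon} are proved in Section \ref{sect-Radon}, and Theorem \ref{thm-sharp} in Section \ref{sect-sharp}. The final section derives Fourier inversion over $\Q$. In particular, Theorem \ref{thm-main} covers every monodromic mixed Hodge module on $E^\vee$.

\section{Background}\label{sect-background}

\subsection{Mixed Hodge modules}
We use algebraic mixed Hodge modules with rational coefficients \cite{SaitoMHP,SaitoMHM}. The bi-filtered left $\cD$-module underlying $M$ is written $(\cM,F,W)$, and that of $M(\ell)$ is $(\cM,F_{\bullet-\ell},W_{\bullet+2\ell})$. A $\cD$-linear map $\cM\to\cM'$ is the same as a morphism of the complexified perverse sheaves. We call it \emph{rational} if that morphism is defined over $\Q$. A rational bi-filtered isomorphism is an isomorphism of mixed Hodge modules.

A \emph{monodromy} on $P\in\MHM(Y)$ consists of an automorphism $T_s$ of finite order and a morphism $N\colon P\to P(-1)$ commuting with it. We record it by the automorphism $T=T_s\exp(2\pi iN)$ of the perverse sheaf, and write $T=e^{-2\pi i\nu}$, where $\nu$ has eigenvalues in $(0,1]$. These objects form an abelian category $\MHM(Y;T)$.

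For $h\in\cO(Y)$, the total vanishing cycles give an exact functor $\phi_h\colon\MHM(Y)\to\MHM(Y;T)$. It commutes with smooth pull-backs, with the external product by a fixed module, and with the cohomology of projective direct images \cite[Thm.~2.14]{SaitoMHM}. We will often use the following consequence of smooth base change. Suppose that, near a point, the perverse sheaf of $K$ is a pull-back by a submersion, and that $h$ restricted to the fiber is not critical at the point. Then $\phi_hK$ vanishes there.

\begin{lem}\label{lem-slice}
Let $\iota\colon D\to Y$ be a smooth divisor, and put $\iota^\dagger=\iota^![1]$. Let $K\in\MHM(Y)$ and $h\in\cO(Y)$. Suppose that, locally analytically along $D$, we can write $Y=D\times\Delta$ so that the perverse sheaf of $K$ is pulled back from $D$, and $h$ is a unit times a function on $D$. Then
\[ \iota^\dagger\phi_hK\cong\phi_{h|_D}\iota^\dagger K \]
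in $\MHM(D;T)$, naturally in $K$.
\end{lem}
\begin{proof}
Let $j$ be the inclusion of $Y\setminus D$. Applying $\phi_h$ to $0\to K\to j_*j^*K\to\iota_*\iota^\dagger K\to0$ gives
\[ 0\to\phi_hK\to\phi_hj_*j^*K\to\iota_*\phi_{h|_D}\iota^\dagger K\to0. \]
Locally, multiplying $h$ by a unit does not change the perverse sheaf of vanishing cycles. So the middle term is locally an external product with $Rj_*\Q_{\Delta^*}[1]$, and $\iota^!$ kills it. Now apply $\iota^!$ to the sequence.
\end{proof}

\subsection{$V$-filtrations}
Let $M\in\MHM(E)$ and $\theta=\sum z_i\de_{z_i}$. Filter $\cD_E$ so that $z_i$ has order $1$ and $\de_{z_i}$ has order $-1$. The $V$-filtration of $\cM$ along $\{z=0\}$ is the unique exhaustive, decreasing, discrete and left continuous $\Q$-indexed filtration such that:
\begin{enumerate}
\item $V^k\cD_E\cdot V^\chi\cM\subseteq V^{\chi+k}\cM$, and $V^{\chi+1}\cM=\sum z_iV^\chi\cM$ for $\chi\gg0$;
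\item each $V^\chi\cM$ is coherent over $V^0\cD_E$;
\item $\theta+r-\chi$ is nilpotent on $\gr_V^\chi\cM$.
\end{enumerate}
Let $a\colon X\times\mathbf G_m\times\A^r_z\to E$ be the map $(x,u,z)\mapsto(x,uz)$, and let $j$ be the inclusion of its source in $X\times\A^1_u\times\A^r_z$. The specialization is the exact functor $\Sp(M)=\psi_uj_*a^*M[1]$ of \cite[2.30]{SaitoMHM}. Its underlying module is $\bigoplus_\chi\gr_V^\chi\cM$.

\subsection{Monodromic modules}
A module $S\in\MHM(E)$ is \emph{monodromic} if $\cS=\bigoplus\cS^\chi$ with $\theta+r-\chi$ nilpotent on $\cS^\chi$. Equivalently, its perverse sheaf has locally constant cohomology on the $\C^*$-orbits \cite{Brylinski}. The latter condition makes sense for any $\C^*$-action, and is preserved by equivariant direct and inverse images and by perverse cohomology.

For monodromic $S$, the maps $\cS^\chi\to\gr_V^\chi\cS$ give an isomorphism $c_S\colon\cS\to\Sp(\cS)$.

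\begin{lem}\label{lem-c}
The map $c_S$ is an isomorphism of mixed Hodge modules.
\end{lem}
\begin{proof}
It is bi-filtered by \cite[Thm.~1.5]{CD}; see \cite[Rem.~2.6]{Dirks}. The module $a^*S[1]$ is monodromic in $u$. Its nearby cycles are therefore represented by generalized eigenvectors $m$ of $u\de_u$, and $c_S^{-1}$ evaluates $m$ at $u=1$. The comparison with topological nearby cycles \cite[Sect.~3.4]{SaitoMHP} sends $m$ to the multivalued section $\sum_k\frac{(-\log u)^k}{k!}(u\de_u)^km$. This section is killed by $\de_u$ and agrees with $m$ at $\log u=0$. So $c_S^{-1}$ is parallel transport along $(0,1]$, as in \cite[(2.2), (2.5)]{SaitoTS}, and it is rational.
\end{proof}

In rank one, monodromic modules are described by gluing. Below, $P_1$ denotes the unipotent part of $P$.

\begin{thm}[{\cite[Thm.~3.5]{TSaito}, \cite[Sect.~4]{SaitoTS}}]\label{thm-glue}
The functor $G\mapsto(\psi_\xi G,\phi_{\xi,1}G,{\rm can},{\rm var})$ is an equivalence from monodromic mixed Hodge modules on $Y\times\A^1_\xi$ to quadruples consisting of $P\in\MHM(Y;T)$, $Q\in\MHM(Y)$ and morphisms $P_1\to Q\to P_1(-1)$ with composition $N$. We have $P\cong G|_{\xi=1}[-1]$. Over $\xi\ne0$, the module underlying $G$ is $\cP[\xi^{\pm1}]$, with Hodge filtration $(F_\bullet\cP)[\xi^{\pm1}]$ and with $\xi\de_\xi$ acting on $\cP$ by $\nu$.
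\end{thm}

Let $\Theta(P)$ correspond to the quadruple $(P,P_1,{\rm id},N)$. It is the extension by zero of its restriction to $\xi\neq0$. The functor $\Theta$ is exact, and $\phi_\xi\Theta(P)=P$. For monodromic $G$, the map ${\rm can}$ defines a natural morphism
\begin{equation}\label{eq-toTheta}
G\to\Theta(\phi_\xi G)
\end{equation}
which is the identity on $\phi_\xi$. Its kernel and cokernel have no vanishing cycles along $\xi$, so they are pulled back from $Y$.

For $G_i$ on $Y_i\times\A^1$, let $G_1*G_2={\rm add}_*(G_1\boxtimes G_2)$ be the additive convolution, on $Y_1\times Y_2\times\A^1$. The convolution $\Theta P_1*\Theta P_2$ is again a monodromic module extended by zero, and it is exact in $P_1$ and $P_2$ \cite[Prop.~2.2]{SaitoTS}. The Thom-Sebastiani theorem reads as follows.

\begin{thm}[{\cite[Thm.~5.3]{SaitoTS}; see also \cite[Cor.~B, Sect.~6.4]{DS}}]\label{thm-TS}
Let $M_i\in\MHM(Y_i)$ and $h_i\in\cO(Y_i)$. Over $\{h_1=h_2=0\}$ there is an isomorphism, natural in $M_1$ and $M_2$,
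\[ \Theta\phi_{h_1+h_2}(M_1\boxtimes M_2)\cong\Theta\phi_{h_1}M_1*\Theta\phi_{h_2}M_2. \]
\end{thm}

\subsection{The isomorphism of Dirks}
For a $\cD_E$-module $\cS$, let $\cS^\wedge$ be the same $\cD_X$-module with $y_i=-\de_{z_i}$ and $\de_{y_i}=z_i$.

\begin{thm}[{\cite[Thm.~1.1, Props.~4.2, 4.3]{Dirks}}]\label{thm-Dirks}
Let $M_0\in\MHM(X)$ and $g=\pair{y,f}$. The map of graph embedding modules
\[ my^\gamma\de_\xi^k\delta_g\mapsto(-1)^{|\gamma|+k}m\de_z^\gamma\delta_f \]
induces an isomorphism $\varphi\colon\phi_g\pi^\dagger\cM_0\to\Sp(i_{f+}\cM_0)^\wedge$. It carries the monodromy to $e^{-2\pi i\theta}$. It carries $F$ and $W$ to the filtrations of $\Sp(i_{f*}M_0)$, shifted on each $\gr_V^\chi$ by amounts depending only on $r$ and $\chi$.
\end{thm}

Given $M\in\MHM(E)$, apply this theorem to the variety $E$ and the functions $z_1,\dots,z_r$. Then push forward along $E\times\A^r\to X\times\A^r$, which is a closed embedding on all the supports involved. We get
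\[ \varphi_M\colon\Phi(\cM)\xrightarrow{\ \sim\ }\Sp(\cM)^\wedge, \]
with the same properties. By its formula, $\varphi$ is natural for all $\cD$-linear maps and commutes with closed embeddings of the base. In particular, $\varphi_{i_{f*}M_0}$ is the map of Theorem \ref{thm-Dirks}.

For monodromic $S$, we identify the module underlying $\FL(S)$ with $\cS^\wedge$ by $(c_S^\wedge)^{-1}\varphi_S$. With this identification, the isomorphism of the introduction is
\begin{equation}\label{eq-delta}
\delta_M=\varphi_{\Sp(M)}^{-1}\circ c_{\Sp(M)}^\wedge\circ\varphi_M\colon\ \Phi(\cM)\to\Phi(\Sp(\cM)).
\end{equation}
It is a bi-filtered isomorphism by Theorem \ref{thm-Dirks} and Lemma \ref{lem-c}. For monodromic $S$ we have $c_{\Sp(S)}=\Sp(c_S)$, so the naturality of $\varphi$ gives
\begin{equation}\label{eq-deltaMono}
\delta_S=\Phi(c_S).
\end{equation}

\section{The Beta Twist}\label{sect-twist}
In this section we show that \eqref{eq-twist} computes additive convolution. We start with the case of a point, which is a variant of the computations in \cite{BH,Markarian}.

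\begin{lem}\label{lem-point}
For graded-polarizable mixed Hodge structures $H_1,H_2$ with monodromies, there is a natural isomorphism $\phi_\xi(\Theta H_1*\Theta H_2)\cong(H_1\otimes H_2)^\beta$.
\end{lem}
\begin{proof}
Put $A=H_1\otimes H_2$. The convolution is monodromic and extended by zero, so the left side is its fiber at $1$. Parametrizing the line $\xi_1+\xi_2=1$ by $t=\xi_1$, this fiber is
\[ J=H^1(\A^1_t,j_!\cL),\qquad j\colon\A^1\setminus\{0,1\}\to\A^1. \]
By Theorem \ref{thm-glue}, the variation $\cL$ has bundle $A_\C\otimes\cO$, constant filtrations, and connection
\[ \nabla=d+\nu_1\frac{dt}{t}+\nu_2\frac{dt}{t-1}. \]
Its rational flat sections on $(0,1)$ are the $t^{-\nu_1}(1-t)^{-\nu_2}v$ with $v\in A_\Q$. Restriction to $[0,1]$ identifies $J_\Q$ with $H^1_c((0,1),\cL)=A_\Q$. Let $\omega=dt/(t(1-t))$. For $v\in A_\C$, the class of $v\omega$ then corresponds to
\begin{equation}\label{eq-Euler}
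\int_0^1t^{\nu_1-1}(1-t)^{\nu_2-1}v\,dt=\frac{\Gamma(\nu_1)\Gamma(\nu_2)}{\Gamma(\nu_1+\nu_2)}\,v.
\end{equation}

We compute the Hodge filtration $F^p=F_{-p}$ on the summand coming from $A_\alpha$. For $m=1,2$, consider the filtered complex $C_m$ on $\P^1$ given by
\[ F^pC_m=\big[F^pA_\alpha\otimes\cO(-m\infty)\xrightarrow{\ \nabla\ }F^{p-1}A_\alpha\otimes\Omega^1(\log\{0,1,\infty\})(-m\infty)\big]. \]
The residues at $0$ and $1$ have eigenvalues in $(0,1]$. For $m=\lceil\alpha_1+\alpha_2\rceil$, the residue at $\infty$ has eigenvalue $m-\alpha_1-\alpha_2\in[0,1)$. For this $m$, the complex $C_m$ therefore computes the summand of $J$ with its Hodge filtration \cite[3.11]{SaitoMHM}.

The terms of $C_1$ are sums of copies of $\cO(-1)$ and of $\cO\cdot\omega$ respectively, so $\mathbf H^1(F^pC_1)=F^{p-1}A_\alpha\cdot\omega$. If $\alpha_1+\alpha_2\le1$, then $\nu_3=\nu_1+\nu_2$, and \eqref{eq-Euler} gives $F^pJ_\alpha=BF^{p-1}A_\alpha$.

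Suppose that $\alpha_1+\alpha_2>1$. In the frames $1/t$ and $\omega$ at infinity,
\[ F^pC_1/F^pC_2=\big[F^pA_\alpha\xrightarrow{\ 1-\nu_1-\nu_2\ }F^{p-1}A_\alpha\big]. \]
The operator $\nu_3=\nu_1+\nu_2-1$ is invertible on $A_\alpha$. Hence $C_2\to C_1$ is a quasi-isomorphism, and the long exact sequence gives $\mathbf H^1(F^pC_2)=\nu_3F^pA_\alpha\cdot\omega$. Since $\Gamma(\nu_1+\nu_2)=\nu_3\Gamma(\nu_3)$, formula \eqref{eq-Euler} gives $F^pJ_\alpha=BF^pA_\alpha$.

For the weights, note that $J$ is exact in $\cL$. So we may assume that $\cL$ is pure of weight $k$, with finite monodromy. There are three cases, and they define a decomposition over $\Q$.
\begin{itemize}
\item If none of $\alpha_1,\alpha_2,\alpha_1+\alpha_2$ is an integer, then $J$ is the intersection cohomology of $\cL$ on $\P^1$, of weight $k+1$.
\item If $\alpha_1+\alpha_2=1$, then $\cL$ extends across $\infty$. The residue there identifies $J$ with $\cL_\infty(-1)$, of weight $k+2$.
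\item If $\alpha_2=1$, then $\cL$ extends across $1$. The further extension by zero at $0$ has no cohomology on $\A^1$, so $J\cong\cL_1$, of weight $k$. The case $\alpha_1=1$ is symmetric.
\end{itemize}
This agrees with \eqref{eq-twist}.
\end{proof}

To pass from a point to a general base, consider the commutative algebra in mixed Hodge structures
\[ \Lambda=\Lambda_{d,n}=\Q[T_s]/(T_s^d-1)\otimes\bigoplus_{0\le k<n}\Q(k), \]
where the second factor is the truncated symmetric algebra of $\Q(1)$. A monodromy on $P$ with $T_s^d=1$ and $N^n=0$ is the same as a $\Lambda$-module structure. We form tensor products over $\Lambda$ as cokernels of morphisms of mixed Hodge modules. As $\Theta$ is exact and $P=P\otimes_\Lambda\Lambda$, we have
\begin{equation}\label{eq-presentation}
\Theta(P)=P\boxtimes_\Lambda\Theta(\Lambda).
\end{equation}
All constructions below are compatible with enlarging $d$ and $n$.

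\begin{prop}\label{prop-twist}
Let $A$ be a mixed Hodge module with two commuting monodromies.
\begin{enumerate}
\item $A^\beta$ is a mixed Hodge module, and $A\mapsto A^\beta$ is exact. It commutes with every right exact functor that commutes with tensoring by mixed Hodge structures.
\item If $(T_1-1)(T_2-1)=0$, then $A^\beta=A$.
\item For $P_i\in\MHM(Y_i;T)$, we have $\phi_\xi(\Theta P_1*\Theta P_2)\cong(P_1\boxtimes P_2)^\beta$ naturally.
\end{enumerate}
\end{prop}
\begin{proof}
For suitable $d,n$, the object $A$ is a module over $\Lambda'=\Lambda\otimes\Lambda$. By Lemma \ref{lem-point}, $(\Lambda')^\beta$ is a $\Lambda'$-module in mixed Hodge structures. The mixed Hodge module $A\otimes_{\Lambda'}(\Lambda')^\beta$ has the same $\cD$-module and rational structure as $A$. Its filtrations are the images of the tensor product filtrations. The action of $\Lambda'$ on $A$ is filtered, and the idempotents cutting out the $\cA_\alpha$ lie in $F_0\cap W_0$. So these images are given by \eqref{eq-twist}. Thus
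\[ A^\beta=A\otimes_{\Lambda'}(\Lambda')^\beta, \]
which proves (1). Part (3) follows from this formula, \eqref{eq-presentation} and Lemma \ref{lem-point}, because convolution is exact on these objects and commutes with external products.

For (2), note that $T_2=1$ on the summands with $\alpha_1\ne1$. There $B=1$ and $e=w=0$. The same holds with the indices exchanged. On $\cA_{(1,1)}$ we have $e=w=0$ and $(\nu_1-1)(\nu_2-1)=0$, and the power series $B-1$ is divisible by $(\nu_1-1)(\nu_2-1)$.
\end{proof}

\begin{cor}\label{cor-TS}
Let $h\in\cO(Y)$.
\begin{enumerate}
\item For $P\in\MHM(Y;T)$, the module $\phi_{h+\xi}\Theta(P)$ is supported on $\{\xi=0\}$ and is naturally isomorphic to $(\phi_hP)^\beta$.
\item Let $K\in\MHM(Y)$ and let $\pr\colon Y\times\A^r_{y'}\times\A^r_{z'}\to Y$ be the projection. Then $\phi_{h+\pair{y',z'}}\pr^\dagger K$ is supported on $\{y'=z'=0\}$ and is naturally isomorphic to $\phi_h(K)(r)$.
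\end{enumerate}
\end{cor}
\begin{proof}
The claims on supports follow from the vanishing recalled before Lemma \ref{lem-slice}. Theorem \ref{thm-TS} and Proposition \ref{prop-twist}(3) give
\[ \phi_{h+\xi}(P\boxtimes\Theta\Lambda)\cong(\phi_hP\otimes\Lambda)^\beta, \]
where the second monodromy is that of $\Lambda$. By naturality, this respects the actions of $\Lambda$ on both factors. Passing to the cokernel \eqref{eq-presentation} proves (1).

For (2), we have $\pr^\dagger K=K\boxtimes\Q^H[2r](2r)$, and $\phi_{\pair{y',z'}}\Q^H[2r]=\Q(-r)$ with trivial monodromy. Apply Theorem \ref{thm-TS} and Proposition \ref{prop-twist}(2), (3).
\end{proof}

\section{Microlocalization and the rational structure}\label{sect-microlocal}
Here we prove Theorem \ref{thm-rational}. Let $\cC(Y)$ be the category whose objects are the mixed Hodge modules on $Y$ and whose morphisms are all $\cD$-linear maps. The functors $\Phi$, $\Sp$ and $\mu$ are defined on $\cC(E)$.

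For $c\in\C$, let $i_c$ denote the embedding $X\to X\times\A^1_u$ at $u=c$, and also its product with $\A^r$. We call a natural transformation between two of these functors \emph{admissible} if it is given on $\cC(X\times\A^r)$ for every $X$ and commutes with $i_{1*}$. For example, $\delta$ is admissible.

\begin{prop}\label{prop-rigid}
An admissible endomorphism of $\Sp$ which vanishes on monodromic modules is zero.
\end{prop}

The idea is to connect $M$ and $\Sp(M)$ by morphisms, in the manner of Beilinson's construction of nearby cycles \cite{Beilinson}. Let $L=\Theta(\Lambda_{d,n})[-1]|_{\mathbf G_m}$, a variation in the variable $u$, and put
\[ K(M)=j_*(a^*M[1]\otimes L)\in\MHM(X\times\A^1_u\times\A^r_z). \]
Writing $\cM_\eps=\cM\otimes\C[\eps]/(\eps^n)$, its underlying module is
\[ \cK(\cM)=\bigoplus_{k\in\frac1d\Z}\cM_\eps\,u^{k+\eps}, \]
with
\begin{gather*}
z_i(mu^{k+\eps})=(z_im)u^{k-1+\eps},\qquad \de_{z_i}(mu^{k+\eps})=(\de_{z_i}m)u^{k+1+\eps},\\
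\de_u(mu^{k+\eps})=\big((\theta+k+\eps)m\big)u^{k-1+\eps}.
\end{gather*}
The localization $\cK'(\cM)=\cK(\cM)[(u-1)^{-1}]$ also underlies a mixed Hodge module $K'(M)$. Specialization is always taken along $\{z=0\}$.

\begin{lem}\label{lem-family}
Let $S=\Sp(M)$. Choose $d,n$ so that $\gr_V^\chi\cM=0$ for $\chi\notin\frac1d\Z$, and $(\theta+r-\chi)^n=0$ on every $\gr_V^\chi\cM$.
\begin{enumerate}
\item We have $\Sp\,\cK(\cM)=\cK(\cS)$ and $\Sp\,\cK'(\cM)=\cK'(\cS)$.
\item The largest quotient of $\cK(\cM)$ supported on $\{u=0\}$ is given by a surjection $\rho_M\colon\cK(\cM)\to i_{0+}\cS$, natural in $\cM$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $U^\chi_k=(V^\chi\cM)_\eps u^{k+\eps}$. We claim that $U^\chi=\bigoplus_kU^\chi_k$ is the $V$-filtration of $\cK(\cM)$. All the axioms are inherited from $\cM$ except coherence, for which we may assume that $X$ is affine.

The operators $\cD_X$, $uz_i$ and $z_i\de_{z_l}$ preserve $k$ and act on the coefficients as generators of $V^0\cD_E$. So each $U^\chi_k$ lies in a finitely generated $V^0\cD$-submodule of $U^\chi$. Since $uU_k^\chi=U^\chi_{k+1}$, it suffices to show that
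\begin{equation}\label{eq-generation}
U^\chi_{k-1}=\de_uU^\chi_k+\sum z_iU^\chi_k\qquad\text{for }k\ll0.
\end{equation}
Choose $\chi_0\ge\chi$ with $V^{\chi_0+1}\cM=\sum z_iV^{\chi_0}\cM$. Then $\sum z_iU_k^\chi$ contains $U_{k-1}^{\chi_0+1}$. On $(V^\chi\cM/V^{\chi_0+1}\cM)_\eps$, the operator $\theta+\eps$ has a minimal polynomial, so $\theta+k+\eps$ is invertible for $k\ll0$. This proves \eqref{eq-generation}, and hence the first equality.

The $V$-filtration of $\cK'(\cM)$ is $U^\bullet[(u-1)^{-1}]$. Away from $u=1$, this has just been shown. Away from $u=0$, it holds because in the coordinates $(x,u,uz)$ the module is the external product of $\cM$ with a holonomic module on $\mathbf G_m$. This gives the second equality.

(2) The $V$-filtration of $\cK(\cM)$ along $\{u=0\}$ is
\[ V_u^\gamma\cK(\cM)=\bigoplus_k(V^{\gamma+r-1-k}\cM)_\eps u^{k+\eps}. \]
For trivial $L$ this is \cite[(3.3)]{SaitoTS} in our indexing, and the general case follows by tensoring with $L$. By the choice of $d$, we get $\gr^0_{V_u}\cK(\cM)=\cS_\eps$. The operator $\de_uu$ acts on it by $\theta_{\rm nil}+\eps$, where $\theta_{\rm nil}$ is the nilpotent part of $\theta$.

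The largest quotient supported on $\{u=0\}$ is $i_{0+}$ of the cokernel of $\de_u\colon\gr^1_{V_u}\to\gr^0_{V_u}$ \cite[3.1.8]{SaitoMHP}. Since $u$ is invertible on $\cK(\cM)$, this cokernel is
\[ \cS[\eps]/(\eps^n,\theta_{\rm nil}+\eps)=\cS/\theta_{\rm nil}^n\cS=\cS.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rigid}]
Let $\eta$ be the endomorphism. Fix $M$, and choose $S,d,n$ as in Lemma \ref{lem-family}. By part (1) of the lemma, $\eta_{K(M)}$ is an endomorphism of $\cK(\cS)$. We first show that
\begin{equation}\label{eq-etaK}
\eta_{K(M)}=\cK(\eta_M).
\end{equation}
There is an exact sequence
\[ 0\to\cK(\cM)\to\cK'(\cM)\to i_{1+}(\cM\otimes\Lambda_\C)\to0, \]
where $\cM\otimes\Lambda_\C=\cK(\cM)/(u-1)\cK(\cM)$. By the description of the $V$-filtrations above, its specialization is the same sequence for $\cS$. The map $\eta_{K'(M)}$ is $\cO$-linear and extends $\eta_{K(M)}$, so it is the localization of $\eta_{K(M)}$. By admissibility, it induces $i_{1+}(\eta_M\otimes1)$ on the quotient. Looking at simple poles, we see that $\eta_{K(M)}$ and $\cK(\eta_M)$ agree modulo $u-1$.

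The image of their difference is thus a $\cD$-submodule of $\cK(\cS)$ contained in $(u-1)\cK(\cS)$. It is stable under $u\de_u-\sum z_i\de_{z_i}$, which acts by $k+\eps$ in degree $k$. So it is graded. A nonzero homogeneous element is not divisible by $u-1$. Hence the image is zero, which proves \eqref{eq-etaK}.

Next, $\Sp(\rho_M)\colon\cK(\cS)\to i_{0+}\cS$ is surjective, where we identify $\Sp(\cS)$ with $\cS$. By Lemma \ref{lem-family}(2) for $S$, it factors as $\kappa\circ\rho_S$. The map $\kappa$ is a surjective endomorphism of the holonomic module $i_{0+}\cS$, so it is bijective. The module $i_{0*}S$ is monodromic, so $\eta$ vanishes on it. Therefore
\[ 0=\Sp(\rho_M)\circ\eta_{K(M)}=\kappa\circ\rho_S\circ\cK(\eta_M)=\kappa\circ i_{0+}(\eta_M)\circ\rho_S. \]
It follows that $\eta_M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rational}]
The maps $\varphi$ and $\delta$ identify both $\Phi$ and $\mu$ with $\Sp(-)^\wedge$, and $(-)^\wedge$ is fully faithful. By Proposition \ref{prop-rigid}, two admissible transformations $\Phi\to\mu$ which agree on monodromic modules are therefore equal.

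The group ${\rm Aut}(\C)$ acts on the morphisms of $\cC(Y)$ through the rational structures, and its fixed points are the rational morphisms. The functors $\Phi$, $\Sp$ and $i_{1*}$ come from functors on $\Q$-perverse sheaves, as do the isomorphisms commuting $i_{1*}$ with $\Phi$ and $\Sp$. So for $\sigma\in{\rm Aut}(\C)$, the maps $\sigma(\delta_M)$ again form an admissible transformation. It agrees with $\delta$ on monodromic modules, by \eqref{eq-deltaMono} and Lemma \ref{lem-c}. Hence $\sigma(\delta_M)=\delta_M$ for all $M$ and $\sigma$. Thus $\delta_M$ is rational. As it is a bi-filtered isomorphism, this proves (1).

For (2), put $\lambda_S=\Phi(c_S)^{-1}\circ\delta'_S$ for monodromic $S$. The transformation $\lambda_{\Sp(M)}\circ\delta_M$ is admissible. On a monodromic $S$, it equals $\lambda_{\Sp(S)}\Phi(c_S)=\Phi(c_S)\lambda_S=\delta'_S$. So it equals $\delta'$.
\end{proof}

\section{Radon Transform}\label{sect-Radon}
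We now prove Theorems \ref{thm-main} and \ref{thm-Radon}. Exchanging $E$ and $E^\vee$ in the definition of the Radon transform, we put, for $M\in\MHM(E)$,
\[ R(M)=\cH^0b_!p^\dagger M\in\MHM(E^\vee\times\A^1_\xi),\qquad b(x,z,y)=(x,y,\pair{y,z}). \]
The map $b$ is not proper, but it commutes with the vanishing cycles that we need. For $h=0$, compare \cite{Brylinski,Virk}.

\begin{prop}\label{prop-Radon}
Let $M\in\MHM(E)$ and $h\in\cO(E^\vee)$. Identify the hypersurface $\{h+\xi=0\}$ with $E^\vee$ by projection. There is a natural isomorphism in $\MHM(E^\vee;T)$
\[ \phi_{h+\xi}R(M)\cong q_*\phi_{h+\pair{y,z}}p^\dagger M. \]
\end{prop}
\begin{proof}
Let $j\colon E\to X\times\P^r$ be the inclusion, and consider
\[ I=\{(x,[z_0:z],y,\xi)\mid\pair{y,z}=z_0\xi\}\subseteq X\times\P^r\times\A^r_y\times\A^1_\xi. \]
The projection $\bar p\colon I\to X\times\P^r$ is a vector bundle, and the projection $\bar b\colon I\to E^\vee\times\A^1_\xi$ is projective. The open set $\{z_0\ne0\}$ of $I$ is $\cE$. By base change, $R(M)=\cH^0\bar b_*\bar p^\dagger j_!M$. Hence
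\[ \phi_{h+\xi}R(M)\cong\cH^0\bar b_*\phi_{h+\xi}\bar p^\dagger j_!M. \]
The vanishing cycles on the right are supported on the closed set where $h+\xi$ is critical along the fibers of $\bar p$. This is the set where $(\de_yh,1)$ is proportional to $(z,-z_0)$. It lies in $\cE$, where it is the section $z=-\de_yh$ of $q$. On $\cE$, the vanishing cycles are $\phi_{h+\pair{y,z}}p^\dagger M$. Projecting to $E^\vee$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The maps $p$ and $b$ are equivariant for the action of $\C^*$ that scales $z$ and $\xi$. So $R(S)$ is monodromic in $\xi$. Proposition \ref{prop-Radon} with $h=0$ gives $\phi_\xi R(S)\cong\FL(S)$, compatibly with the monodromies. Thus \eqref{eq-toTheta} is a morphism
\[ R(S)\to\Theta(\FL(S)) \]
whose kernel and cokernel are pulled back from $E^\vee$. The exact functor $\phi_{h+\xi}$ kills such modules. By Corollary \ref{cor-TS}(1) and Proposition \ref{prop-Radon}, we obtain
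\[ (\phi_h\FL(S))^\beta\cong\phi_{h+\xi}\Theta(\FL(S))\cong\phi_{h+\xi}R(S)\cong q_*\phi_{h+\pair{y,z}}p^\dagger S. \]
This is the second isomorphism of the theorem.

For $h=g$, we have $h+\pair{y,z}=\pair{y,z+f}$, so the last module is $\Phi(\tau_{f*}S)$. By Theorem \ref{thm-rational}, it is isomorphic to $\mu(\tau_{f*}S)=\mu_f(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Radon}]
Write $(v,v_0)$ for the coordinates on the dual of $X\times\A^{r+1}$, so that $\iota$ is the inclusion of $\{v_0=1\}$. We write $\pr$ for the evident projections. We omit direct images by projections which are closed embeddings on the support. By Theorem \ref{thm-rational},
\[ \mu(\tau_*R(K))\cong\phi_{\pair{v,f-z}+v_0(f_0+\xi)}\,\pr^\dagger R(K). \]
Lemma \ref{lem-slice} applies in the coordinates $(v/v_0,v_0)$. With $h=f_0+\pair{v,f-z}$, it gives
\[ \iota^\dagger\mu(\tau_*R(K))\cong\phi_{h+\xi}\,\pr^\dagger R(K). \]
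By base change, $\pr^\dagger R(K)$ is the Radon transform of $\pr^\dagger K$ over the base $X\times\A^r_v$. Apply Proposition \ref{prop-Radon} over this base, with $y$ and $z$ exchanged. The right side becomes $\phi_{h+\pair{y,z}}\pr^\dagger K$, computed on $E^\vee\times\A^r_v\times\A^r_z$. Now
\[ h+\pair{y,z}=g+\pair{v-y,f-z}. \]
By Corollary \ref{cor-TS}(2), this module is $\phi_g(K)(r)$, placed on $\{v=y,\ z=f\}$. Projecting to $X\times\A^r_v$ finishes the proof.
\end{proof}

\section{Necessity of the Twist}\label{sect-sharp}
This section contains the proof of Theorem \ref{thm-sharp}. We need an invariant which detects the twist when the monodromies are unipotent.

Let $V$ be a mixed Hodge structure. Its Deligne bigrading $I^{p,q}$ is the unique bigrading that splits $F$ and $W$ and satisfies $\overline{I^{p,q}}\equiv I^{q,p}$ modulo $\bigoplus_{a<q,\,b<p}I^{a,b}$ \cite[Thm.~2.13]{CKS}. Let $Y$ act by $p+q$ on $I^{p,q}$. Define $\ell(V)$ to be the largest $\ell$ such that $\overline Y-Y$ has a nonzero component of weight $-\ell$ for ${\rm ad}\,Y$. If $\overline Y=Y$, put $\ell(V)=0$. This number depends only on the isomorphism class of $V$.

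\begin{lem}\label{lem-zeta}
Let $V$ be a mixed Hodge structure with a unipotent monodromy $T\ne1$. Let $n\ge3$ be odd, with $2n>\ell(V)$. Then the mixed Hodge structures $\Lambda_{1,n}\otimes V$ and $(\Lambda_{1,n}\otimes V)^\beta$ are not isomorphic.
\end{lem}
\begin{proof}
Put $A=\Lambda_{1,n}\otimes V$, and let $Y$ be its grading operator. As $\Lambda_{1,n}$ is split, $\ell(A)=\ell(V)$.

The operators $n_i=\nu_i-1$ send $I^{p,q}$ to $I^{p-1,q-1}$, and satisfy $\overline{n_i}=-n_i$. The Taylor series of $\log\Gamma$ at $1$ gives
\[ \log B=\sum_{k\ge2}\frac{(-1)^k\zeta(k)}{k}Q_k,\qquad Q_k=n_1^k+n_2^k-(n_1+n_2)^k. \]
Both $B-1$ and $\overline B-1$ strictly lower the two indices of the bigrading. By the characterization above, the Deligne bigrading of $A^\beta$ is therefore $BI^{p,q}$, with grading operator $Y'=BYB^{-1}$.

We have $B^{-1}\overline B=\exp\big(\sum_{k\text{ odd}}\frac{2\zeta(k)}kQ_k\big)$ and $[Y,Q_k]=[\overline Y,Q_k]=-2kQ_k$. Hence
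\[ B^{-1}(\overline{Y'}-Y')B=\overline Y-Y+\sum_{k\ge3\text{ odd}}4\zeta(k)Q_k. \]
Since $2n>\ell(A)$, the component of weight $-2n$ is $4\zeta(n)Q_n$. The operators $1,n_1,\dots,n_1^{n-1}$ are linearly independent on $\Lambda_{1,n}$, and the coefficient of $n_1^{n-1}$ in $Q_n$ is $-n\,n_2\ne0$. So $Q_n\neq0$, and $\ell(A^\beta)\ge2n>\ell(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
We have $\FL(S\boxtimes M')=\FL(S)\boxtimes M'$, with monodromy coming from the first factor. Put $A=\phi_g(\FL(S)\boxtimes M')$. By Theorem \ref{thm-main}, condition (2) says that $A\cong A^\beta$ for all $M'$ and $f$.

Assume (1). The image of $T-1$ is then a perverse sheaf supported on the zero section, where $g$ vanishes. Its vanishing cycles have trivial monodromy, and they form the image of $T_2-1$ on $A$. So $(T_1-1)(T_2-1)=0$, and $A^\beta=A$ by Proposition \ref{prop-twist}(2).

Assume that (1) fails, say $T\ne1$ on $\{y_1\ne0\}$. Let $\iota$ be the inclusion of $\{y_1=1\}$, and put $P=\iota^\dagger\FL(S)$. As the image of $T-1$ is monodromic, $T\ne1$ on $P$. For a mixed Hodge structure $H$ with a monodromy, take
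\[ X'=\A^1_t,\qquad M'=\Theta(H),\qquad f=(t,0,\dots,0), \]
so that $g=ty_1$. Lemma \ref{lem-slice} applies to the retraction $y\mapsto y/y_1$. Together with Proposition \ref{prop-twist}(1) for the functor $\cH^1\iota^!$, it gives
\[ \iota^\dagger A\cong H\otimes P,\qquad\iota^\dagger(A^\beta)\cong(H\otimes P)^\beta. \]
It remains to choose $H$ so that these are not isomorphic.

If $T_s\ne1$ on $P$, take $H=\Q$ with monodromy $-1$. The twist strictly raises the weights on the non-unipotent part of $P$ and leaves the others unchanged. So it increases $\sum_kk\cdot{\rm length}(\gr^W_k)$, where lengths are those of $\cD$-modules.

Otherwise $T_s=1$ and $N\ne0$ on $P$. Pick a general point of the support of the image of $N$. Choose local coordinates $x_1,\dots,x_m$ there, in which this support is $\{x_1=\dots=x_c=0\}$. At this point, the functor
\[ \Psi=\psi_{x_m}\cdots\psi_{x_{c+1}}\phi_{x_c}\cdots\phi_{x_1} \]
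takes values in mixed Hodge structures. It is exact, commutes with tensoring by mixed Hodge structures, and does not kill the image of $N$. So the monodromy induced on $V=\Psi(P)$ is unipotent and nontrivial. Take $H=\Lambda_{1,n}$ with $n$ as in Lemma \ref{lem-zeta}. Then $\Psi$ sends the two modules to $H\otimes V$ and $(H\otimes V)^\beta$, which are not isomorphic.
\end{proof}

\begin{eg}
Take $r=1$, $X=\A^1_t$, $f=t$ and $S=\Theta(\Lambda_{1,3})\boxtimes\Theta(\Lambda_{1,2})$. At $(t,y)=(0,1)$, the module $\phi_g\FL(S)$ gives the split Tate structure $\Lambda_{1,3}\otimes\Lambda_{1,2}$ of rank six, up to a Tate twist. The module $\mu_f(S)$ gives its Beta twist. The latter is not split over the reals, and the obstruction is $4\zeta(3)Q_3=-12\,\zeta(3)\,n_1^2n_2$.
\end{eg}

\section{Application to Fourier Inversion}
An inversion formula for $\FL$ appears in \cite[Cor.~1.6]{CD}. Virk \cite[Sect.~7]{Virk} sketches an indirect argument that the transform is an equivalence on mixed Hodge modules, and asks for a more satisfying one. Theorem \ref{thm-main} gives a direct proof which includes the rational structure.

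By Lemma \ref{lem-c}, a monodromic module is a module of nearby cycles. So it decomposes as $S=S_1\oplus S_{\ne1}$, where $S_1$ is the part on which $e^{-2\pi i\theta}$ is unipotent.

\begin{cor}
For a monodromic mixed Hodge module $S$ on $E$, there is a natural isomorphism of $\Q$-mixed Hodge modules
\[ \FL\,\FL(S)\cong[-1]_*\big(S_1(r)\oplus S_{\ne1}(r+1)\big), \]
where $[-1](x,z)=(x,-z)$. In particular, $\FL$ is an equivalence of categories.
\end{cor}
\begin{proof}
Apply the second isomorphism of Theorem \ref{thm-main} over the base $X\times\A^r_v$, to the module $\pr^\dagger S$ and the function $h=\pair{y,v}$. The left side is $A^\beta$, where $A=\FL\,\FL(S)$. The right side is $\phi_{\pair{y,z+v}}\pr^\dagger S$. By Corollary \ref{cor-TS}(2), this is $S(r)$, placed on $\{y=0,\ v=-z\}$. So $A^\beta\cong[-1]_*S(r)$.

By Theorem \ref{thm-Dirks}, the monodromy of a Fourier-Laplace transform is induced by $e^{-2\pi i\theta}$. The Euler operator of $\cS^\wedge$ is $-\theta-r$. Hence $T_1=T_2^{-1}$ on $A$, and $\nu_3=1$.

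If $S=S_1$, then $e=w=0$ and $B=\pi n_2/\sin(\pi n_2)$, where $n_2=\nu_2-1$. This is a power series in $\log T_2$ with rational coefficients. So $B$ is an isomorphism of mixed Hodge modules $A\to A^\beta$.

If $S=S_{\ne1}$, then $e=1$, $w=2$ and
\[ B=\frac{\pi}{\sin(\pi\nu_2)}=2\pi i\,e^{-\pi i\alpha_2}\cdot T_{2,u}^{1/2}(1-T_2)^{-1}\quad\text{on }\cA_\alpha, \]
where $T_{2,u}$ is the unipotent part of $T_2$. The scalar factor preserves the filtrations of $\cA_\alpha$, and the remaining factor is rational. The latter is therefore an isomorphism $A(-1)\to A^\beta$. This proves the formula in both cases.
\end{proof}

\begin{thebibliography}{CDMO24}

\bibitem[BH17]{BH} S.~Balnojan and C.~Hertling, \emph{Real Seifert forms and polarizing forms of Steenbrink mixed Hodge structures}, arXiv:1712.00383.

\bibitem[Bei87]{Beilinson} A.~Beilinson, \emph{How to glue perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 42--51.

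\bibitem[Bry86]{Brylinski} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem[CKS86]{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986), 457--535.

\bibitem[CD23]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. 29 (2023); arXiv:2111.04622.

\bibitem[CDMO24]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a} and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. 811 (2024).

\bibitem[DS26]{DS} P.~Descombes and J.~Scholbach, \emph{The motivic Thom--Sebastiani theorem}, arXiv:2612.38752.

\bibitem[Dir24]{Dirks} B.~Dirks, \emph{Fourier transform and Radon transform for mixed Hodge modules}, arXiv:2405.19127.

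\bibitem[Gao17]{Gao} H.~Gao, \emph{Radon transform for sheaves}, arXiv:1712.06453.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KKPS25]{KKPS} A.~Khan, T.~Kinjo, H.~Park and P.~Safronov, \emph{Perverse pullbacks}, arXiv:2510.16563.

\bibitem[Kin21]{Kinjo} T.~Kinjo, \emph{Virtual classes via vanishing cycles}, preprint, 2021.

\bibitem[Mar26]{Markarian} N.~Markarian, \emph{Double shuffle relations via the Hodge defect}, arXiv:2609.21356.

\bibitem[Sai88]{SaitoMHP} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem[Sai90]{SaitoMHM} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Sai26]{SaitoTS} M.~Saito, \emph{Thom-Sebastiani theorem for Hodge modules}, arXiv:2605.05782.

\bibitem[TSa22]{TSaito} T.~Saito, \emph{A description of monodromic mixed Hodge modules}, J. Reine Angew. Math. 786 (2022); arXiv:2012.14671.

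\bibitem[Sch22]{Schefers} K.~Schefers, \emph{Microlocal homology}, arXiv:2205.12436.

\bibitem[Vir25]{Virk} R.~Virk, \emph{Fourier-Sato transform for monodromic mixed Hodge modules}, arXiv:2507.16170.

\end{thebibliography}

\end{document}
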